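\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M_T}
\newcommand{\tM}{\widetilde{\mathcal M}_T}
\newcommand{\Is}{\mathcal I^\star}
\newcommand{\bs}{\beta_\star}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Limit Theorems for the Empirical Measure of Gaussian Fields on $\mathbb S^2\times\mathbb R$}
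\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the four theorems of Marinucci, Rossi and Vidotto on the large-time fluctuations of the excursion area of an isotropic stationary Gaussian field on $\Sp\times\R$. All the variances follow from one bound and one limit for the covariance of the field. The limiting laws follow by rescaling time in the cumulants, together with an elementary inequality for the gaps between points on a line. Neither the Fourth Moment Theorem nor any central or non-central limit theorem for Gaussian functionals is used. The argument removes two hypotheses, gives Gaussian limits in the critical cases, and corrects three constants and a sign in the original statements.

\begin{itemize}
\item \textbf{Keywords and Phrases:} Sphere-cross-time random fields; Excursion area; Cumulants; Rosenblatt distribution.
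\item \textbf{AMS Classification:} 60G60; 60F05, 60G15.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Spherical random fields that evolve in time are natural models for climate and atmospheric data, and the area of the region where such a field exceeds a threshold is among its most basic geometric statistics. Marinucci, Rossi and Vidotto \cite{MRV} described the fluctuations of this area, integrated over a long time interval, when every multipole has its own memory parameter. They found four regimes, in which the first, the second, the third or all of the Wiener chaoses determine the variance.

Related results have since been obtained for level curves \cite{MRV2}, for fields on convex bodies \cite{LRM} and for $\chi^2$-fields \cite{CRR}. There are also general limit theorems for Hilbert space-valued Gaussian sequences \cite{DZ,DRZ}. Our aim is to show that the theorems of \cite{MRV} can be proved directly in a few pages. We first recall their setting.

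\subsection{Sphere-cross-time random fields}

We write $dx$ for the surface measure on the unit sphere $\Sp$, of total mass $4\pi$.

\begin{condition}\label{c1}
The field $Z=\{Z(x,t):x\in\Sp,\ t\in\R\}$ is real, jointly measurable, centered and Gaussian, with unit variance, and
$\E[Z(x,t)Z(y,s)]=\Gamma(\langle x,y\rangle,t-s)$ for a continuous function $\Gamma$.
\end{condition}

\subsubsection{Harmonic expansions}

Such a covariance has the uniformly convergent expansion \cite[Theorem 3.3]{BP}
\begin{equation}\label{legendre}
\Gamma(\theta,\tau)=\sum_{\ell\ge0}\frac{2\ell+1}{4\pi}C_\ell(\tau)P_\ell(\theta),
\qquad \sum_{\ell\ge0}\frac{2\ell+1}{4\pi}C_\ell(0)=1.
\end{equation}
Here the $P_\ell$ are the Legendre polynomials, so $|P_\ell|\le1$. The $C_\ell$ are continuous covariance functions on $\R$, so they are even and $|C_\ell|\le C_\ell(0)$. The standard real orthonormal spherical harmonics satisfy the addition formula
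\begin{equation}\label{addition}
\frac{2\ell+1}{4\pi}P_\ell(\langle x,y\rangle)=\sum_{m=-\ell}^{\ell}Y_{\ell,m}(x)Y_{\ell,m}(y).
\end{equation}
Only the multipoles in $\widetilde{\mathbb N}:=\{\ell:C_\ell(0)>0\}$ play a role.

\subsubsection{Long and short range dependence}

Fix $\alpha\ge2$. Put $g_b(\tau):=(1+|\tau|)^{-b}$ for $0<b<1$, and $g_1(\tau):=(1+|\tau|)^{-\alpha}$.

\begin{condition}\label{c2}
There are numbers $\beta_\ell\in(0,1]$, $\ell\in\widetilde{\mathbb N}$, such that
\[
\lim_{\tau\to\infty}\ \sup_{\ell\in\widetilde{\mathbb N}}\left|\frac{C_\ell(\tau)}{C_\ell(0)g_{\beta_\ell}(\tau)}-1\right|=0.
\]
Furthermore $C_0(0)>0$, and $\int_\R C_0(\tau)\,d\tau>0$ if $\beta_0=1$.
\end{condition}

Thus the multipole $\ell$ has long memory if $\beta_\ell<1$, and short memory if $\beta_\ell=1$.

\medskip
\noindent\textbf{Some conventions.} Unless otherwise indicated, limits are taken as $T\to\infty$, and $a_T\sim b_T$ means $a_T/b_T\to1$. The standard Gaussian density is $\phi$, and $H_q:=(-1)^q\phi^{(q)}/\phi$ is the $q$-th Hermite polynomial.

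\section{Main results}

For a fixed level $u\in\R$, let
\[
\M:=\int_0^T\!\!\int_{\Sp}\Big(\mathbf 1_{Z(x,t)\ge u}-\mathbb P(Z(x,t)\ge u)\Big)\,dx\,dt,
\qquad \tM:=\frac{\M}{\sqrt{\Var\M}}.
\]

\begin{condition}\label{c3}
The minimum $\bs:=\min\{\beta_\ell:\ell\in\widetilde{\mathbb N},\ \ell\ge1\}$ exists.
\end{condition}

Conditions \ref{c1}--\ref{c3} are in force throughout. We set
\[
\Is:=\{\ell\in\widetilde{\mathbb N}:\beta_\ell=\bs\},
\qquad
d:=\begin{cases}2&\text{if }u\ne0,\\3&\text{if }u=0.\end{cases}
\]
To express the constants we use the Gaunt integrals
$\mathcal G_{\ell_1\dots\ell_q}:=\int_{\Sp}Y_{\ell_1,0}\cdots Y_{\ell_q,0}\,dx$.
The four theorems below are numbered as in \cite{MRV}; the differences are listed in Remarks \ref{stronger} and \ref{corrections}.

\subsection{Long memory behavior}

In the first regime the spatial mean of the field dominates.

\begin{theorem}\label{t1}
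If $\beta_0<\min(d\bs,1)$, then
\[
\Var\M\sim\frac{8\pi\,\phi(u)^2C_0(0)}{(1-\beta_0)(2-\beta_0)}\,T^{2-\beta_0}
\qquad\text{and}\qquad \tM\tod\mathcal N(0,1).
\]
\end{theorem}

The second regime involves a non-Gaussian law.

\begin{definition}\label{ros}
For $0<b<1/2$ and $k\ge2$, put
\[
\sigma_b:=\sqrt{\tfrac12(1-2b)(1-b)},\qquad
a_k(b):=\int_{[0,1]^k}\prod_{i=1}^k|t_i-t_{i+1}|^{-b}\,dt\qquad(t_{k+1}:=t_1).
\]
The \emph{standard Rosenblatt distribution} of parameter $b$ is the centered law with cumulants
$\kappa_k(b)=2^{k-1}(k-1)!\,\sigma_b^k\,a_k(b)$, $k\ge2$.
\end{definition}

This law has variance one, and the series $\sum_k\kappa_k(b)z^k/k!$ converges near $z=0$. See \cite{VT} for these facts and for the equivalent description as a double Wiener--It\^o integral.

\begin{theorem}\label{t2}
Let $u\neq0$ and $v^\star:=\sum_{\ell\in\Is}(2\ell+1)C_\ell(0)^2$.
\begin{itemize}
\item[(a)] If $2\bs<\min(\beta_0,1)$, then
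\[
\Var\M\sim\frac{u^2\phi(u)^2\,v^\star}{2(1-2\bs)(1-\bs)}\,T^{2-2\bs},
\qquad
\tM\tod\sgn(u)\sum_{\ell\in\Is}\frac{C_\ell(0)}{\sqrt{v^\star}}\sum_{m=-\ell}^{\ell}X_{\ell,m},
\]
where the $X_{\ell,m}$ are independent standard Rosenblatt variables of parameter $\bs$.
\item[(b)] If $2\bs=\beta_0=1$, then $\Var\M\sim u^2\phi(u)^2v^\star\,T\log T$ and $\tM\tod\mathcal N(0,1)$.
\end{itemize}
\end{theorem}

At level zero the second chaos vanishes, and the third one takes its place.

\begin{theorem}\label{t3}
Let $u=0$, suppose that $\Is$ contains an even multipole, and put
\[
\Lambda^\star:=\sum_{\ell_1,\ell_2,\ell_3\in\Is}\mathcal G_{\ell_1\ell_2\ell_3}\prod_{i=1}^3\sqrt{\frac{2\ell_i+1}{4\pi}}\,C_{\ell_i}(0).
\]
Then $\Lambda^\star>0$, and the following hold.
\begin{itemize}
\item[(a)] If $3\bs<\min(\beta_0,1)$, then
$\displaystyle\Var\M\sim\frac{2\Lambda^\star}{3(1-3\bs)(2-3\bs)}\,T^{2-3\bs}$.
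\item[(b)] If $3\bs=\beta_0=1$, then $\Var\M\sim\frac23\Lambda^\star\,T\log T$ and $\tM\tod\mathcal N(0,1)$.
\end{itemize}
In both cases
\begin{equation}\label{third}
\tM=-\frac{(\Var\M)^{-1/2}}{3!\sqrt{2\pi}}\int_0^T\!\!\int_{\Sp}H_3(Z(x,t))\,dx\,dt+o_{\mathbb P}(1).
\end{equation}
\end{theorem}

\subsection{Short memory behavior}

In the last regime the variance is linear in $T$, and no single chaos dominates.

\begin{theorem}\label{t4}
If $\beta_0=1$ and $d\bs>1$, then
\[
\frac{\Var\M}{T}\longrightarrow\sum_{q\ge1}s_q^2\in(0,\infty)
\qquad\text{and}\qquad\tM\tod\mathcal N(0,1),
\]
where
\begin{gather*}
s_1^2=4\pi\phi(u)^2\int_\R C_0(\tau)\,d\tau,\qquad
s_2^2=\frac{u^2\phi(u)^2}{2}\sum_{\ell\ge0}(2\ell+1)\int_\R C_\ell(\tau)^2\,d\tau,\\
s_q^2=\frac{4\pi H_{q-1}(u)^2\phi(u)^2}{q!}\sum_{\ell_1,\dots,\ell_q\ge0}\mathcal G_{\ell_1\dots\ell_q}\int_\R\prod_{i=1}^q\sqrt{\frac{2\ell_i+1}{4\pi}}\,C_{\ell_i}(\tau)\,d\tau,\quad q\ge3,
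\end{gather*}
with the understanding that $s_2^2=0$ if $u=0$.
\end{theorem}

\begin{remark}[Hypotheses]\label{stronger}
In \cite{MRV} it is also assumed that a second smallest memory parameter exists and, for the Rosenblatt limit, that $\Is$ is finite. Neither assumption is needed here. The Gaussian limits in the two critical cases (b) are not contained in \cite{MRV}; they agree with what is known for scalar processes \cite{BC}. As in \cite{MRV}, Theorem \ref{t3}(a) stops at the reduction \eqref{third} and does not identify a limiting law.
\end{remark}

\begin{remark}[Normalizations]\label{corrections}
Our statements correct those of the arXiv version of \cite{MRV} in four places.
\begin{itemize}
\item The constant in Theorem \ref{t1} and $s_1^2$ gain a factor $4\pi$, because the process $\int_{\Sp}Z(x,t)\,dx$ has covariance $4\pi C_0$.
\item The constant in Theorem \ref{t3}(a) gains the factor $2$ that appears in $\int_{[0,1]^2}|t-s|^{-\gamma}\,dt\,ds=2/((1-\gamma)(2-\gamma))$.
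\item The number $v^\star$ is defined so that the limit in Theorem \ref{t2}(a) has variance one.
\item That limit carries the factor $\sgn(u)$. Indeed, replacing $u$ by $-u$ changes the sign of $\M$ in distribution, and the Rosenblatt law is not symmetric.
\end{itemize}
\end{remark}

\section{Outline of the paper}

Section \ref{chaos} contains the variance and cumulant estimates, and Section \ref{proofs} deduces the four theorems. A calculus lemma is proved in the Appendix.

\subsection{Overview of the proofs}

\subsubsection{Variances}

The variance of the $q$-th chaos is an integral of $\Gamma^q$. We estimate $\Gamma$ before raising it to a power. It is bounded by a single power of the time lag and, when $\bs<\beta_0$, the function $\tau^{\bs}\Gamma(\theta,\tau)$ has a limit as $\tau\to\infty$. The limit gives the leading term. Since $|\Gamma|\le1$, the bound disposes of all higher chaoses at once.

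\subsubsection{Cumulants}

A cumulant of order $k$ is a finite sum of integrals indexed by connected graphs with $k$ vertices. We let every vertex share a total weight $\gamma/2$ equally among its edges, and bound each covariance by the corresponding pure power of the time lag. Rescaling $[0,T]$ to $[0,1]$ then leaves $T^{k(1-\gamma/2)}$ times an integral that does not depend on $T$.

For $k=2$ this integral diverges at $\gamma=1$. For $k\ge3$ it stays finite slightly beyond $\gamma=1$, by Lemma \ref{gap}. This one fact serves three purposes:

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
exponent & variance & cumulant of order $k\ge3$ & limit\\ \hline
$\gamma=2\bs<1$ & order $T^{2-\gamma}$ & order $T^{k(1-\gamma/2)}$ & composite Rosenblatt\\ \hline
$\gamma=1$ & order $T\log T$ & $O(T^{k/2})$ & Gaussian\\ \hline
$\gamma>1$ & order $T$ & $o(T^{k/2})$ & Gaussian\\ \hline
\end{tabular}
\end{center}

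\subsection{Discussion}

The proof in \cite{MRV} expands $\Gamma^q$ over $q$-tuples of multipoles and sorts them by their memory parameters. This takes twelve lemmas and two propositions with seven cases each, together with upper bounds for Gaunt integrals and Hermite polynomials. The limiting laws are then drawn from the Dobrushin--Major--Taqqu theorem \cite{DM,Ta79} and the Fourth Moment Theorem \cite{NP}. Here \S\ref{secvar} replaces the variance analysis, and Lemma \ref{gap} allows us to dispense with both theorems. Apart from basic properties of Hermite polynomials and spherical harmonics, our only tools are the diagram formula, which is an algebraic identity, and the method of moments.

The closest later work is that of D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ}. They prove a non-central limit theorem in Hilbert spaces through convergence of Wiener--It\^o kernels, and apply it to the excursion area. Their theorem covers far more general functionals, but it concerns discrete time and makes assumptions on spectral densities. Its short memory counterpart \cite{DZ} rests on the infinite-dimensional Malliavin--Stein method.

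The ideas that we combine have classical sources.
\begin{itemize}
\item Reduction to the leading Hermite term is due to Taqqu \cite{Ta75}; see \cite{LRM} for a space-time version.
\item Identifying the second chaos limit through cyclic integrals goes back to Rosenblatt \cite{Ro}. It was recently used for other space-time covariance models in \cite{RM,LMNP}.
\item Truncating the Hermite series and estimating diagrams is the original strategy of Breuer and Major \cite{BM}.
\item Lemma \ref{gap} is a simple instance of power counting in the sense of Weinberg \cite{We}, a technique applied to long memory by Fox and Taqqu \cite{FT}. We prove it from scratch, in a pointwise form.
\end{itemize}

\section{Chaotic decompositions}\label{chaos}

The Hermite coefficients of $\mathbf 1_{[u,\infty)}$ are $J_q:=\int_u^\infty H_q\phi=H_{q-1}(u)\phi(u)$, $q\ge1$. In particular $J_q=0$ for $1<q<d$, and Parseval's identity gives $\sum_{q\ge1}J_q^2/q!\le1$. Every $Z(x,t)$ is standard Gaussian, so Minkowski's inequality allows us to integrate the Hermite expansion term by term:
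\[
\M=\sum_{q\ge1}\M[q]\quad\text{in }L^2(\mathbb P),\qquad
\M[q]:=\frac{J_q}{q!}\int_0^T\!\!\int_{\Sp}H_q(Z(x,t))\,dx\,dt.
\]
For jointly Gaussian standard variables with correlation $\rho$ one has $\E[H_p(N)H_q(N')]=\mathbf 1_{p=q}\,q!\rho^q$. Hence the terms are orthogonal, and $\Var\M[q]=V_T(r_q)$, where
\[
V_T(r):=\int_{[0,T]^2}r(t-s)\,dt\,ds,\qquad
r_q(\tau):=\frac{J_q^2}{q!}\int_{(\Sp)^2}\Gamma(\langle x,y\rangle,\tau)^q\,dx\,dy.
\]

We record three spatial integrals, with $k\ge2$ and $x_{k+1}:=x_1$:
\begin{align}
\int_{\Sp}\Gamma(\langle x,y\rangle,\tau)\,dx&=C_0(\tau),\label{leaf}\\
\int_{(\Sp)^k}\prod_{i=1}^k\Gamma(\langle x_i,x_{i+1}\rangle,\tau_i)\,dx&=\sum_{\ell}(2\ell+1)\prod_{i=1}^kC_\ell(\tau_i),\label{cycle}\\
\int_{(\Sp)^2}\Gamma(\langle x,y\rangle,\tau)^q\,dx\,dy&=4\pi\sum_{\ell_1,\dots,\ell_q}\mathcal G_{\ell_1\dots\ell_q}\prod_{i=1}^q\sqrt{\frac{2\ell_i+1}{4\pi}}\,C_{\ell_i}(\tau).\label{gaunt}
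\end{align}
The first two follow from \eqref{legendre}, \eqref{addition} and orthonormality. For the third, rotate $y$ to the north pole, where \eqref{addition} equals $\sqrt{(2\ell+1)/(4\pi)}\,Y_{\ell,0}(x)$. We use \eqref{gaunt} only to evaluate constants.

\subsection{Variances}\label{secvar}

Put $\beta:=\min(\beta_0,\bs)$. There is a constant $K$ such that, for all $\ell\in\widetilde{\mathbb N}$, $\theta$ and $\tau$,
\begin{equation}\label{env}
|C_\ell(\tau)|\le KC_\ell(0)g_{\beta_\ell}(\tau),\qquad
|\Gamma(\theta,\tau)|\le\sum_\ell\frac{2\ell+1}{4\pi}|C_\ell(\tau)|\le K(1+|\tau|)^{-\beta}.
\end{equation}
Indeed, Condition \ref{c2} gives the first bound for $|\tau|$ larger than some $\tau_0$ independent of $\ell$. For $|\tau|\le\tau_0$ it follows from $|C_\ell(\tau)|\le C_\ell(0)$ and $g_{\beta_\ell}(\tau)\ge(1+\tau_0)^{-\alpha}$. Summing over $\ell$ gives the second bound. Using \eqref{leaf}, $|\Gamma|\le1$ and $\sum J_q^2/q!\le1$, we obtain
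\begin{equation}\label{tail}
r_1=4\pi\phi(u)^2C_0,\qquad
\sum_{q\ge n}|r_q(\tau)|\le(4\pi)^2K^n(1+|\tau|)^{-n\beta}\quad(n\ge1).
\end{equation}

If $\bs<\beta_0$, so that $\beta=\bs<1$, then as $\tau\to\infty$
\begin{equation}\label{profile}
\tau^{\beta}C_\ell(\tau)\to C_\ell(0)\mathbf 1_{\ell\in\Is},\qquad
\tau^\beta\Gamma(\theta,\tau)\to\Gamma_\star(\theta):=\sum_{\ell\in\Is}\frac{2\ell+1}{4\pi}C_\ell(0)P_\ell(\theta).
\end{equation}
The first limit is immediate from Condition \ref{c2}, and the second follows by \eqref{env} and dominated convergence. Note that \eqref{cycle} and \eqref{gaunt} also hold for $\Gamma_\star$, with $C_\ell(0)\mathbf 1_{\ell\in\Is}$ in place of $C_\ell(\tau)$.

The next lemma converts decay of covariances into growth of variances; see the Appendix for its proof. Let
\[
v_\gamma(T):=\frac{2\,T^{2-\gamma}}{(1-\gamma)(2-\gamma)}\quad(0<\gamma<1),\qquad v_1(T):=2T\log T.
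\]

\begin{lemma}\label{abel}
Let $r:\R\to\R$ be bounded, even and measurable.
\begin{itemize}
\item[(i)] If $r$ is integrable, then $|V_T(r)|\le T\|r\|_{L^1}$ and $V_T(r)/T\to\int_\R r$.
\item[(ii)] If $0<\gamma\le1$ and $\tau^\gamma r(\tau)\to B\in\R$ as $\tau\to\infty$, then $V_T(r)/v_\gamma(T)\to B$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{reduction}
In the setting of Theorem \ref{t1}, let $p=1$, $\gamma=\beta_0$ and $B=4\pi\phi(u)^2C_0(0)$. In either case of Theorem \ref{t2} or Theorem \ref{t3}, let
\[
p=d,\qquad\gamma=d\bs,\qquad B=\frac{J_d^2}{d!}\int_{(\Sp)^2}\Gamma_\star(\langle x,y\rangle)^d\,dx\,dy.
\]
Then $\Var(\M)/v_\gamma(T)\to B$ and $\Var(\M-\M[p])=o(v_\gamma(T))$.
\end{proposition}

\begin{proof}
By orthogonality and Lemma \ref{abel}(ii), it suffices to show that $\tau^\gamma r_p(\tau)\to B$ and $\sum_{q\ne p}r_q(\tau)=o(\tau^{-\gamma})$ as $\tau\to\infty$.

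In Theorem \ref{t1}, the first claim follows from \eqref{tail} and Condition \ref{c2}. The second follows from \eqref{tail} with $n=d$, because $d\beta>\beta_0$.

In Theorems \ref{t2} and \ref{t3} we have $\beta=\bs<\beta_0$. The first claim follows from \eqref{profile}, \eqref{env} and bounded convergence. For the second, \eqref{tail} gives $\sum_{q>d}|r_q(\tau)|=O(\tau^{-\gamma-\beta})$. Finally $r_1(\tau)=O(g_{\beta_0}(\tau))=o(\tau^{-\gamma})$, since $\beta_0>\gamma$ in case (a) and $\alpha>1=\gamma$ in case (b).
\end{proof}

\subsection{Higher order cumulants}

Attach $q_i\ge1$ labelled half-edges to each vertex $i\in\{1,\dots,k\}$. A \emph{diagram} is a pairing of all the half-edges in which no pair belongs to a single vertex. We regard it as a multigraph without loops, with degrees $q_1,\dots,q_k$. The diagram formula \cite[\S4.3]{MP} states that, for jointly Gaussian standard variables $N_1,\dots,N_k$,
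\[
\Cum\big(H_{q_1}(N_1),\dots,H_{q_k}(N_k)\big)=\sum_{G}\ \prod_{ij\in G}\E[N_iN_j].
\]
The sum runs over the connected diagrams, and the product over their edges, with multiplicity. By Fubini's theorem and a rescaling of time,
\begin{equation}\label{diagram}
\Cum\big(\M[q_1],\dots,\M[q_k]\big)=\Big(\prod_{i=1}^k\frac{J_{q_i}}{q_i!}\Big)\sum_G I_G(T),
\end{equation}
where
\[
I_G(T):=T^k\int_{[0,1]^k}\int_{(\Sp)^k}\prod_{ij\in G}\Gamma\big(\langle x_i,x_j\rangle,T(t_i-t_j)\big)\,dx\,dt.
\]
Give each edge $ij$ the weight
\[
w_{ij}:=\frac1{2q_i}+\frac1{2q_j},\qquad\text{and set}\qquad W_G(t):=\prod_{ij\in G}|t_i-t_j|^{-w_{ij}}.
\]
Each vertex contributes $1/2$ in total, so the weights add up to $k/2$. The following inequality is the key estimate; it is proved in \S\ref{secgap}.

\begin{lemma}\label{gap}
Let $Q\ge2$ and $\eta:=1-\frac1{2Q}$. Let $G$ be a connected diagram with $k\ge3$ vertices, all of degree at most $Q$. If $t_1,\dots,t_k\in[0,1]$ are distinct, and $\delta_1,\dots,\delta_{k-1}$ are the gaps between these points arranged in increasing order, then
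\[
W_G(t)\le(\delta_1\cdots\delta_{k-1})^{-\eta}.
\]
Consequently $\int_{[0,1]^k}W_G(t)^\gamma\,dt<\infty$ whenever $0<\gamma<1/\eta$.
\end{lemma}

\begin{proposition}\label{cumulants}
Suppose that $\beta_0=1$ and $k\ge3$, and fix $q_1,\dots,q_k\ge1$. Then
\[
\Cum\big(\M[q_1],\dots,\M[q_k]\big)=
\begin{cases}O(T^{k/2})&\text{if }d\bs=1,\\ o(T^{k/2})&\text{if }d\bs>1.\end{cases}
\]
\end{proposition}

\begin{proof}
Here $\beta=\bs$. We may assume that each $q_i$ is either $1$ or at least $d$, since otherwise $\M[q_i]=0$. Let $Q=\max(2,q_1,\dots,q_k)$. Choose $\gamma=1$ in the first case, and $1<\gamma<\min(d\beta,1/\eta)$ in the second. In both cases $\gamma\le d\beta$ and $\gamma<1/\eta<\alpha$.

Fix a connected diagram $G$ in \eqref{diagram}. As $k\ge3$, no edge joins two vertices of degree one. At each vertex $i$ of degree one, integrate out $x_i$. By \eqref{leaf}, the factor of its edge becomes $C_0(T(t_i-t_j))$, and for this edge $\gamma w_{ij}\le\gamma<\alpha$. Every other edge joins two vertices of degree at least $d$, so $\gamma w_{ij}\le\gamma/d\le\beta$. By \eqref{env}, the factor of every edge is therefore at most $K|T(t_i-t_j)|^{-\gamma w_{ij}}$ in absolute value. Since the weights add up to $k/2$,
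\[
|I_G(T)|\le c\,T^{k-\gamma k/2}\int_{[0,1]^k}W_G(t)^\gamma\,dt,
\]
with $c$ independent of $T$. The integral is finite by Lemma \ref{gap}, and there are finitely many diagrams.
\end{proof}

\subsubsection{Proof of Lemma \ref{gap}}\label{secgap}

\begin{proof}
For a nonempty set $S$ of vertices, let $w(S)$ be the total weight of the edges with both ends in $S$. We claim that
\begin{equation}\label{subgraph}
w(S)\le\eta\,(|S|-1).
\end{equation}
If $|S|=1$, both sides vanish. If $|S|=2$, some edge leaves $S$, because $G$ is connected and $k\ge3$; hence $w(S)\le1-\frac1{2Q}=\eta$. If $|S|\ge3$, then $w(S)\le|S|/2\le\frac34(|S|-1)$, and $\frac34\le\eta$.

Given $h\in(0,1)$, cut the configuration $t_1,\dots,t_k$ at every gap longer than $h$. This divides the vertices into clusters $S$, and $\sum_S(|S|-1)$ is the number of gaps that were not cut. An edge with $|t_i-t_j|\le h$ has both ends in one cluster. So \eqref{subgraph} gives
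\[
\sum_{ij\in G}w_{ij}\,\mathbf 1_{|t_i-t_j|\le h}\ \le\ \eta\sum_{m=1}^{k-1}\mathbf 1_{\delta_m\le h}.
\]
Integrating against $dh/h$ over $(0,1)$ yields $\log W_G(t)\le\eta\sum_m\log(1/\delta_m)$, which is the stated inequality.

For each of the $k!$ orderings of the points, $t\mapsto(\min_it_i,\delta_1,\dots,\delta_{k-1})$ is a volume-preserving injection into $[0,1]^k$. Hence $\int_{[0,1]^k}W_G^\gamma\le k!\,(1-\gamma\eta)^{-(k-1)}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We use the method of moments in the following form \cite[\S30]{Bi}. If every cumulant of $F_T$ converges to the corresponding cumulant of $F$, and $\sum_k\Cum_k(F)z^k/k!$ converges near $z=0$, then $F_T\tod F$.

\subsection{Proof of Theorem \ref{t1}}

Proposition \ref{reduction} gives the variance and, since $B>0$, shows that $\tM-\M[1]/\sqrt{\Var\M}\to0$ in $L^2(\mathbb P)$. The variable $\M[1]/\sqrt{\Var\M}$ is centered Gaussian, with variance tending to one. \qed

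\subsection{Proof of Theorem \ref{t2}}

By \eqref{cycle} with $k=2$, the constant in Proposition \ref{reduction} is $B=u^2\phi(u)^2v^\star/2>0$. This gives both variance formulas, as well as
\begin{equation}\label{second}
\tM=\frac{\M[2]}{\sqrt{\Var\M}}+o_{\mathbb P}(1).
\end{equation}
In case (b), the first term on the right is centered, with variance tending to one. By Proposition \ref{cumulants}, its cumulant of order $k\ge3$ is $O((\log T)^{-k/2})$. The Gaussian limit follows.

In case (a) we have $\beta=\bs<1/2$. Put
\[
F_T:=\frac{\sigma_\beta\,T^{\beta-1}}{\sqrt{v^\star}}\int_0^T\!\!\int_{\Sp}H_2(Z(x,t))\,dx\,dt.
\]
Since $J_2=u\phi(u)$ and $\Var\M\sim J_2^2v^\star T^{2-2\beta}/(4\sigma_\beta^2)$, relation \eqref{second} becomes $\tM=\sgn(u)F_T+o_{\mathbb P}(1)$. For $k\ge2$, the connected diagrams with $k$ vertices of degree two are cycles, and there are $2^{k-1}(k-1)!$ of them. By \eqref{diagram} and \eqref{cycle},
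\[
\Cum_k(F_T)=\frac{2^{k-1}(k-1)!\,\sigma_\beta^k}{(v^\star)^{k/2}}\sum_\ell(2\ell+1)\int_{[0,1]^k}\prod_{i=1}^k\Big(T^\beta C_\ell\big(T(t_i-t_{i+1})\big)\Big)\,dt.
\]
By \eqref{env}, the integrand is dominated by $K^kC_\ell(0)^k\prod_i|t_i-t_{i+1}|^{-\beta}$. The last product is integrable: for $k=2$ because $2\beta<1$, and for $k\ge3$ by Lemma \ref{gap} with $\gamma=2\beta$. Also $\sum_\ell(2\ell+1)C_\ell(0)^k<\infty$ by \eqref{legendre}. Dominated convergence and \eqref{profile} now give
\begin{equation}\label{limitcum}
\Cum_k(F_T)\longrightarrow\kappa_k(\beta)\sum_{\ell\in\Is}(2\ell+1)\,c_\ell^k,
\qquad c_\ell:=\frac{C_\ell(0)}{\sqrt{v^\star}}.
\end{equation}

The series $F:=\sum_{\ell\in\Is}\sum_{m}c_\ell X_{\ell,m}$ converges in $L^n(\mathbb P)$ for every $n\ge1$, because $\sum(2\ell+1)c_\ell<\infty$. By independence, its cumulants are the limits in \eqref{limitcum}. They lie between $0$ and $\kappa_k(\beta)$, since $\sum_{\ell\in\Is}(2\ell+1)c_\ell^2=1$. The method of moments therefore applies, and $F_T\tod F$. \qed

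\subsection{Proof of Theorem \ref{t3}}

The integral $\mathcal G_{\ell_1\ell_2\ell_3}$ is a positive multiple of the square of a Wigner $3j$ symbol, so it is nonnegative, and $\mathcal G_{\ell\ell\ell}>0$ for even $\ell$; see \cite[Proposition 3.43 and Remark 3.45]{MP}. Hence $\Lambda^\star>0$.

As $J_3=-1/\sqrt{2\pi}$, formula \eqref{gaunt} shows that the constant in Proposition \ref{reduction} is $B=\Lambda^\star/3$. That proposition gives both variance formulas and \eqref{third}. In case (b), Proposition \ref{cumulants} shows that the cumulant of order $k\ge3$ of $\M[3]/\sqrt{\Var\M}$ is $O((\log T)^{-k/2})$, and the Gaussian limit follows as before. \qed

\subsection{Proof of Theorem \ref{t4}}

Here $C_0$ is integrable and $d\beta>1$, so \eqref{tail} with $n=d$ gives $\sum_{q\ge1}\|r_q\|_{L^1}<\infty$. By \eqref{leaf}--\eqref{gaunt} we have $\int_\R r_q=s_q^2$; for $q\ge d$, the exchange of sum and integral is justified by \eqref{env}. Lemma \ref{abel}(i) yields
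\[
\frac{\Var\M[q]}{T}\to s_q^2\ge0,\qquad
\frac{\Var\M}{T}\to s^2:=\sum_{q\ge1}s_q^2<\infty,
\]
and $s^2\ge s_1^2>0$ by Condition \ref{c2}.

Fix $Q$ and let $F_{T,Q}:=T^{-1/2}\sum_{q\le Q}\M[q]$. By multilinearity and Proposition \ref{cumulants}, its cumulants of order at least three tend to zero. Thus $F_{T,Q}\tod\mathcal N(0,\sum_{q\le Q}s_q^2)$. Moreover, Lemma \ref{abel}(i) gives, for all $\lambda\in\R$ and $T>0$,
\[
\Big|\E e^{i\lambda\M/\sqrt T}-\E e^{i\lambda F_{T,Q}}\Big|
\le|\lambda|\,\big\|T^{-1/2}\M-F_{T,Q}\big\|_{L^2(\mathbb P)}
\le|\lambda|\Big(\sum_{q>Q}\|r_q\|_{L^1}\Big)^{1/2}.
\]
Letting first $T$ and then $Q$ tend to infinity, we obtain $\M/\sqrt T\tod\mathcal N(0,s^2)$, and hence $\tM\tod\mathcal N(0,1)$. \qed

\appendix
\section{Proof of the technical lemma}

\begin{proof}[Proof of Lemma \ref{abel}]
We have $V_T(r)=2\int_0^T(T-\tau)r(\tau)\,d\tau$. This gives the bound in (i), and the limit follows by dominated convergence.

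For (ii), given $\varepsilon>0$, choose $A\ge1$ such that $|r(\tau)-B\tau^{-\gamma}|\le\varepsilon\tau^{-\gamma}$ for $\tau\ge A$. The interval $[0,A]$ contributes $O(T)=o(v_\gamma(T))$, and direct integration gives $2\int_A^T(T-\tau)\tau^{-\gamma}\,d\tau\sim v_\gamma(T)$. Hence $\limsup_{T\to\infty}|V_T(r)/v_\gamma(T)-B|\le\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C. Berg, E. Porcu (2017) From Schoenberg coefficients to Schoenberg functions. \textit{Constructive Approximation}, 45, 217--241.

\bibitem{Bi} P. Billingsley (1995) \textit{Probability and Measure}, 3rd edn. Wiley.

\bibitem{BM} P. Breuer, P. Major (1983) Central limit theorems for non-linear functionals of Gaussian fields. \textit{Journal of Multivariate Analysis}, 13, 425--441.

\bibitem{BC} B. Buchmann, N.~H. Chan (2009) Integrated functionals of normal and fractional processes. \textit{Annals of Applied Probability}, 19, 49--70.

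\bibitem{CRR} A. Caponera, M. Rossi, M.~D. Ruiz-Medina (2024) Sojourn functionals of time-dependent $\chi^2$-random fields on two-point homogeneous spaces. \textit{arXiv:2403.17538}.

\bibitem{DM} R.~L. Dobrushin, P. Major (1979) Non-central limit theorems for non-linear functionals of Gaussian fields. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 50, 27--52.

\bibitem{DRZ} M.-C. D\"uker, M.~D. Ruiz-Medina, P. Zoubouloglou (2026) A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables. \textit{arXiv:2611.06011}.

\bibitem{DZ} M.-C. D\"uker, P. Zoubouloglou (2024) Breuer--Major theorems for Hilbert space-valued random variables. \textit{arXiv:2405.11452}.

\bibitem{FT} R. Fox, M.~S. Taqqu (1987) Central limit theorems for quadratic forms in random variables having long-range dependence. \textit{Probability Theory and Related Fields}, 74, 213--240.

\bibitem{LMNP} N. Leonenko, L. Maini, I. Nourdin, F. Pistolato (2026) Limit theorems for anisotropic functionals of stationary Gaussian fields with Gneiting covariance function. \textit{arXiv:2603.07188}.

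\bibitem{LRM} N.~N. Leonenko, M.~D. Ruiz-Medina (2021) Sojourn functionals for spatiotemporal random fields with long-memory. \textit{arXiv:2104.07996}.

\bibitem{MP} D. Marinucci, G. Peccati (2011) \textit{Random Fields on the Sphere}. Cambridge University Press.

\bibitem{MRV} D. Marinucci, M. Rossi, A. Vidotto (2020) Non-universal fluctuations of the empirical measure for isotropic stationary fields on $\mathbb S^2\times\mathbb R$. \textit{arXiv:2003.05351}.

\bibitem{MRV2} D. Marinucci, M. Rossi, A. Vidotto (2022) Fluctuations of level curves for time-dependent spherical random fields. \textit{arXiv:2207.13028}.

\bibitem{NP} D. Nualart, G. Peccati (2005) Central limit theorems for sequences of multiple stochastic integrals. \textit{Annals of Probability}, 33, 177--193.

\bibitem{Ro} M. Rosenblatt (1961) Independence and dependence. \textit{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, vol. II, 431--443.

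\bibitem{RM} M.~D. Ruiz-Medina (2026) Noncentral limit results for spatiotemporal random fields on manifolds and beyond. \textit{arXiv:2602.11307}.

\bibitem{Ta75} M.~S. Taqqu (1975) Weak convergence to fractional Brownian motion and to the Rosenblatt process. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 31, 287--302.

\bibitem{Ta79} M.~S. Taqqu (1979) Convergence of integrated processes of arbitrary Hermite rank. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 50, 53--83.

\bibitem{VT} M.~S. Veillette, M.~S. Taqqu (2013) Properties and numerical evaluation of the Rosenblatt distribution. \textit{Bernoulli}, 19, 982--1005.

\bibitem{We} S. Weinberg (1960) High-energy behavior in quantum field theory. \textit{Physical Review}, 118, 838--849.

\end{thebibliography}
\end{document}
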